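\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\fE}{\mathbb E_2^{\mathrm{fr}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
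\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Kb}{\mathbf K^b}
\newcommand{\Kloc}{\mathbf K^b_{\mathrm{loc}}}
\newcommand{\Hloc}{H_{\mathrm{loc}}}
\newcommand{\Sbim}{\mathrm{Sbim}}
\newcommand{\SSbim}{\mathrm{SSbim}}
\newcommand{\BSbim}{\mathrm{BSbim}}
\newcommand{\Foam}{\mathrm{Foam}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\mrg}{\mathrm{merge}}
\newcommand{\spl}{\mathrm{split}}
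\newcommand{\bx}{\boxtimes}

\title[Balanced $(\infty,2)$-categories of bimodules and foams]{Balanced monoidal $(\infty,2)$-categories of singular Soergel bimodules and $\gl_N$ foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webs for quantum $\gl_N$ form a braided monoidal category with duals, which is the source of the $\gl_N$ link polynomials. We categorify this statement. For every $N$, chain complexes of $\gl_N$ webs and foams form a framed $\EE_2$-monoidal $(\infty,2)$-category with duals and adjoints. It is defined over the integral equivariant ground ring, and its braiding is the Khovanov--Rozansky crossing complex. This confirms an expectation of Goertz, Marino and Wedrich, and makes Khovanov--Rozansky complexes functorial on the $(\infty,1)$-category of framed tangles.

As a first step we strengthen the braiding theorem of Liu, Mazel-Gee, Reutter, Stroppel and Wedrich, from $\EE_2$ to framed $\EE_2$, and from Soergel bimodules over a $\Q$-algebra to singular Soergel bimodules over any commutative ring.
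\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}\label{sec:overview}
The Hecke algebras of the symmetric groups are the endomorphism algebras of a braided monoidal category generated by one object. The category behind the $\gl_N$ link polynomials is obtained from it in three steps:
\begin{enumerate}
\item adjoin the exterior powers of the generating object;
\item set the $(N+1)$-st exterior power to zero;
\item invert the $N$-th exterior power.
\end{enumerate}
The outcome is the category of $\gl_N$ webs, see \cite{CKM}. It has duals, and so it sees links as well as braids.

Liu, Mazel-Gee, Reutter, Stroppel and Wedrich categorified the starting point of this process. Over a $\Q$-algebra they built a monoidal $(\infty,2)$-category $\Kloc(\Sbim)$ of complexes of Soergel bimodules, with a fiber functor $\Hloc$ to a symmetric monoidal $(\infty,2)$-category. Their main theorem \cite[Theorem B]{LMRSW} provides a unique $\EE_2$-structure on the pair whose basic crossing is the Rouquier complex.

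We refine that structure to a \emph{balanced} one, by which we mean an algebra structure over the framed little disks operad $\fE$. We then carry it through categorified versions of the three steps. The first step leads to singular Soergel bimodules, and the other two lead to the foams on which Khovanov--Rozansky homology \cite{KR,QR1,RW} is based.

\subsection{Balancing theorem}
Let $\SSbim_k$ be the monoidal $2$-category of type $A$ singular Soergel bimodules over $k$. Its objects are compositions, and $\Sbim_k$ is its full subcategory on the compositions $(1,\dots,1)$. All structures below respect the linear structure, the grading shift and the stability of the hom-categories. The word \emph{unique} means that the space of choices is contractible.

\begin{maintheorem}[Theorem~\ref{thm:balancing}]\label{thm:A}
Let $k$ be any commutative ring, and let $\cC$ be $\Sbim_k$ or $\SSbim_k$. The monoidal structures on $\Kloc(\cC)$ and on its fiber functor extend uniquely to $\fE$-structures for which the braiding of two strands labelled $1$ is equivalent to the Rouquier complex. The same holds with $\EE_2$ in place of $\fE$.
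\end{maintheorem}

The case of $\EE_2$, $\Sbim_k$ and a $\Q$-algebra $k$ is \cite[Theorem B]{LMRSW}.

\subsection{Braiding theorem for foams}
Fix $N\geq1$ and put $\Lambda_N=\Z[T_1,\dots,T_N]^{S_N}$ with $\deg T_i=2$. For a graded commutative $\Lambda_N$-algebra $\Lambda$, let $\Foam_{N,\Lambda}$ be the monoidal $2$-category of $\gl_N$ foams over $\Lambda$, constructed in \cite{GMW} from the evaluation formula of Robert and Wagner \cite{RW}. Its $1$-morphisms are arbitrary webs, with cups, caps and edges of both orientations.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thm:B}
Reading singular Soergel bimodules as upward webs defines a monoidal functor
\[
\Lambda\otimes\Kloc(\SSbim_\Z)\longrightarrow\Kloc(\Foam_{N,\Lambda}).
\]
Give the source the structure of Theorem~\ref{thm:A}. Then the monoidal structures on the target and on the functor extend uniquely to $\fE$-structures, and also uniquely to $\EE_2$-structures. In $\Kloc(\Foam_{N,\Lambda})$ all objects have duals, all $1$-morphisms have adjoints, and the braiding of two upward strands labelled $1$ is the Khovanov--Rozansky crossing complex.
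\end{maintheorem}

Together with the one-dimensional tangle hypothesis \cite{AF}, this gives an $\EE_2$-monoidal functor on the $(\infty,1)$-category of framed tangles. In particular, Khovanov--Rozansky complexes form a local system, coherent in all dimensions, on the space of framed links; see Corollary~\ref{cor:tangles}. We make no claim about coherent functoriality for tangle cobordisms, or about compatibility of the twist with duals.

\subsection{Context and proof outline}

\subsubsection{Earlier work}
Liu \cite{Liu} extended the $\EE_2$-structure of \cite{LMRSW} to Soergel bimodules over complex oriented ring spectra, including the integers. Stroppel and Wedrich \cite{SW} described the naturality of the braiding explicitly. They suggested that the centrality of the full twist, proved by Elias and Hogancamp \cite{EH}, could lead to a framed $\EE_2$-structure. The new assertions in Theorem~\ref{thm:A} are thus the framing and the singular case. That singular Soergel bimodules arise from ordinary ones by a higher idempotent completion was shown by Recio \cite{Rec}.

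For $\gl_N$, Morrison, Walker and Wedrich \cite[\S6]{MWW} used the functoriality theorem of \cite{ETW} to obtain a braided monoidal $2$-category. Its $1$-morphisms are tangle diagrams, and its $2$-morphisms are chain maps up to homotopy. An $\EE_2$-structure on the $(\infty,2)$-category of all complexes of webs is formulated as an expectation in the introduction of \cite{GMW}.

\subsubsection{Pushing structures forward}
In \cite{LMRSW} the coherence data are pulled back along a functor that is fully faithful on the additive hom-categories. We use this method for the framing on $\Kloc(\Sbim)$. We know of no such functor for foams, so from there on we work in the other direction. An algebra structure on $A$ passes uniquely along $\varphi\colon A\to B$ as soon as each operation $A^{\otimes n}\to A\to B$ extends uniquely to $B^{\otimes n}$. We verify this for each of the three steps of \S\ref{sec:overview}.

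Step (1) is an epimorphism because it is a Morita equivalence. Step (2) need not be an epimorphism of stable $\infty$-categories. However, the operations preserve the additive subcategories in homological degree zero, where the extension problem is $1$-categorical. Step (3) is an epimorphism of $\EE_1$-algebras, because its target is a mapping telescope; compare \cite{Rob} for the symmetric monoidal case. The topological input to this step adapts the conversion of webs into ladders from \cite{CKM,QR1}. No movie moves for foams have to be checked.

\subsection{Organization of the paper}
Section~\ref{sec:classical} contains the computations with bimodules and foams. Section~\ref{sec:extension} proves the extension results. Theorem~\ref{thm:A} is proved in Section~\ref{sec:balancing} and Theorem~\ref{thm:B} in Section~\ref{sec:main}.

\section{Soergel bimodules and foams over the integers}\label{sec:classical}

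\subsection{Linear 2-categories}\label{sec:linear}
We use the framework of \cite[\S\S3, 4, A.10]{LMRSW}. Let $\add$ and $\st$ denote the $\infty$-categories of small idempotent-complete additive and stable $\infty$-categories. For a commutative $\Z$-graded ring $\Lambda$, let $\cG_\Lambda$ be the symmetric monoidal category of finitely generated graded projective $\Lambda$-modules, without Koszul signs. Put
\[
\add_\Lambda=\Mod_{\cG_\Lambda}(\add),\qquad
\st_\Lambda=\Mod_{\Kb(\cG_\Lambda)}(\st),\qquad
\cV_\Lambda=\Cat[\st_\Lambda].
\]
These are presentably symmetric monoidal. For $\Lambda=k$ in degree zero, the first two are denoted $\add_k^{B\Z}$ and $\st_k^{B\Z}$ in \cite{LMRSW}. Taking bounded complexes in each hom-category is a symmetric monoidal functor $\Kloc\colon\Cat[\add_\Lambda]\to\cV_\Lambda$. It is left adjoint to the forgetful functor, and the unit is fully faithful on hom-categories. Extension of scalars is symmetric monoidal and commutes with $\Kloc$.

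A \emph{$\Lambda$-linear $2$-category} is a categorical algebra in $\add_\Lambda$ with a set of objects, whose hom-objects are ordinary categories. We use the same symbol for its univalent completion. An $\EE_1$-algebra in such categorical algebras is called \emph{monoidal}. Concretely, it has a bilinear tensor product pseudofunctor $\bx$ that is strictly associative and unital on objects, and coherently so on hom-categories. Every graded linear semistrict monoidal $2$-category gives an example after shifts, sums and summands are adjoined to its hom-categories, which we always do.

We write $\Hom^\bullet$ for the graded module of $2$-morphisms of all degrees. The category of objects and isomorphism classes of $1$-morphisms is denoted by $h_1$. A functor is \emph{dominant} if every object of its target is a retract of an object in its image. The word \emph{locally} refers to hom-categories.

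\subsection{Review of singular Soergel bimodules and Rouquier complexes}
Let $k$ be a commutative ring and $R=k[x_1,\dots,x_n]$ with $\deg x_i=2$. For a composition $\ba$ of $n$, let $R_\ba\subset R$ be the invariants of the corresponding parabolic subgroup. The $1$-morphisms of $\SSbim_k$ are generated, under composition, shifts, sums and summands, by the \emph{merges} and \emph{splits}. These are the $(R_\bb,R_\ba)$- and $(R_\ba,R_\bb)$-bimodules $R_\ba$, for $\ba$ refining $\bb$. The $2$-morphisms are all bimodule maps of degree zero, and $\bx=\otimes_k$.

The $R_\ba$ are polynomial algebras, and all these bimodules are finitely generated projective on both sides. As in \cite[\S\S4.5, 6]{LMRSW}, we thus have a locally fully faithful monoidal functor $\SSbim_k\to\cD$. Here $\cD$ is the symmetric monoidal derived Morita $(\infty,2)$-category of the algebras $R_\ba$, a small full subcategory of $\st_k$. Its extension $\Hloc\colon\Kloc(\SSbim_k)\to\cD$ is the \emph{fiber functor}.

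Write $s_\ba\colon\ba\to1^n$ and $m_\ba\colon1^n\to\ba$ for the full split and merge. Since $R$ has an $R_\ba$-basis containing $1$,
\begin{equation}\label{eq:retract}
\id_\ba\text{ is a summand of }m_\ba s_\ba .
\end{equation}
Put $B_\ba=s_\ba m_\ba=R\otimes_{R_\ba}R$, with no grading shift. We write $B_i$ or $B_{ij}$ for $B_\ba$ when the parabolic subgroup is generated by the $i$-th simple transposition, or by the $i$-th and the $j$-th. The $B_i$ generate $\Sbim_k$. Let $\partial_i$ be the Demazure operators.

The next two lemmas are standard, see \cite{Rou} and \cite[\S2]{LMRSW}. We give proofs that work over any ring.

\begin{lemma}\label{lem:split}
Let $(i_1,\dots,i_l)$ be a reduced word for the longest element $w$ of the parabolic subgroup of $\ba$. The map $\iota\colon B_\ba\to B_{i_1}\cdots B_{i_l}$ with $1\otimes1\mapsto1\otimes\dots\otimes1$ is split injective. Consequently $\Sbim_k$ is the full subcategory of $\SSbim_k$ on the objects $1^n$.
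\end{lemma}

\begin{proof}
The extension $R_\ba\subset R$ is Frobenius with trace $\partial_w$, over $\Z$ by \cite{Dem} and hence over $k$. Let $\epsilon\colon B_\ba\to R$ be $f\otimes g\mapsto f\partial_w(g)$. For any $R$-bimodule $M$, composition with $\epsilon$ identifies $(R,R)$-linear maps $M\to B_\ba$ with $(R,R_\ba)$-linear maps $M\to R$. Let $\pi$ correspond to
\[
f_0\otimes\dots\otimes f_l\longmapsto f_0\,\partial_{i_1}\bigl(f_1\,\partial_{i_2}(\cdots\partial_{i_l}(f_l))\bigr).
\]
Then $\epsilon\pi\iota=\epsilon$, so $\pi\iota=\id$.

By \eqref{eq:retract}, a merge or split $U\colon\ba\to\bb$ is a summand of $m_\bb(s_\bb Um_\ba)s_\ba$, and $s_\bb Um_\ba$ is $B_\ba$ or $B_\bb$. A composite $1^n\to1^n$ of merges and splits is therefore a summand of a product of bimodules $B_\ba$, and so it lies in $\Sbim_k$.
\end{proof}

The \emph{Rouquier complex} is $X_i=(B_i\to R)\langle-2\rangle$, where the differential is multiplication and $B_i$ has homological degree zero. This is the normalization used for the braiding in \cite{LMRSW}. The complex is quasi-isomorphic to the permutation bimodule of the $i$-th transposition.

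\begin{lemma}\label{lem:rouquier}
The complex $X_i$ is invertible, and there are homotopy equivalences
\[
X_iB_i\simeq B_i\simeq B_iX_i,\qquad X_iX_jB_i\simeq B_jX_iX_j\quad\text{for }|i-j|=1.
\]
\end{lemma}

\begin{proof}
Let $c_i=x_i\otimes1-1\otimes x_{i+1}\in B_i$. Let $Y_i=(R\langle2\rangle\to B_i)$ be given by $1\mapsto c_i$, with $B_i$ in degree zero. It has the same homology as $X_i$. In each of the three-term complexes $X_iY_i$ and $Y_iX_i$, the first differential is split injective: a retraction applies $\partial_i$ to the middle tensor factor of $B_iB_i$. The last differential is split surjective, with section $f\otimes g\mapsto\pm f\otimes1\otimes g$. So both complexes are homotopy equivalent to their homology $R$. Likewise the differentials of $X_iB_i$ and $B_iX_i$ are split surjective, and their homology is $B_i$.

Up to shift, $X_iX_jB_i$ is the complex $B_iB_jB_i\to B_jB_i\oplus B_iB_i\to B_i$. By Lemma~\ref{lem:split} it has the termwise split subcomplex
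\[
B_{ij}\to B_jB_i\oplus B_i\to B_i,
\]
where $B_i\subset B_iB_i$ is generated by $1\otimes1\otimes1$. The quotient complex is $B_iB_jB_i/B_{ij}\to B_i\langle2\rangle$. Its differential sends $1\otimes c_j\otimes1$ to $\pm\partial_i(x_j-x_{j+1})\otimes1=\mp1\otimes1$. It is thus a surjection between projective left $R$-modules of rank $2$, hence an isomorphism. Cancelling $B_i\to B_i$ in the subcomplex leaves $B_{ij}\to B_jB_i$, with differential $1\otimes1\mapsto\pm1\otimes1\otimes1$. The same argument reduces $B_jX_iX_j$ to the same complex.
\end{proof}

\subsection{Review of \texorpdfstring{$\gl_N$}{gl(N)} foams}
The objects of $\Foam_N=\Foam_{N,\Lambda_N}$ are words in upward letters $a$ and downward letters $a^*$, where $a\geq1$. The $1$-morphisms are webs. Up to isotopy they are generated under composition and $\bx$ by cups, caps and the upward vertices $\mrg_{a,b}$ and $\spl_{a,b}$. An edge labelled $0$ is erased. Let $\overline W$ be the reflection of a web $W$ in a horizontal line, with orientations reversed. For a word $u$ with labels $a_i$, put $d(u)=\sum a_i(N-a_i)$.

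A \emph{coloring} of a word, web or foam assigns an $a$-element subset of $\{1,\dots,N\}$ to each letter, edge or facet labelled $a$. At each vertex or seam the thick color must be the disjoint union of the two thin ones. We use the following results of \cite{RW,GMW}.
\begin{enumerate}
\item[(F1)] A closed foam, with facets decorated by symmetric polynomials, evaluates in $\Lambda_N$ to a sum over its colorings. Each term is the product of the decorations, evaluated at the colors, and a factor $\pm\prod_{i<j}(T_i-T_j)^{n_{ij}}$ with $n_{ij}\in\Z$. This factor does not depend on the decorations.
\item[(F2)] $\Foam_N$ is a graded $\Lambda_N$-linear semistrict monoidal $2$-category in which isotopic webs are isomorphic. Up to shift, $\Hom^\bullet(V,W)$ is the state space of the closed web $\overline V\cup W$, that is, the span of the foams bounding it modulo the radical of the evaluation pairing. State spaces are free, of rank the number of colorings, and multiplicative under disjoint union.
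\item[(F3)] The $\Lambda_N$-algebra $\End^\bullet(\id_u)$ is generated by decorations.
\item[(F4)] Cups and caps exhibit $a^*$ as a left and right dual of $a$. For $W\colon u\to v$, the web $\overline W$ is left and right adjoint to $W$ up to shift. The units and counits are bent identity foams of degree $\pm\frac12(d(u)-d(v))$.
\end{enumerate}
We put $\Foam_{N,\Lambda}=\Lambda\otimes_{\Lambda_N}\Foam_N$. By multiplicativity, the identity of a closed web factors through a sum of shifts of the empty web. Hence
\begin{equation}\label{eq:scalars}
\Foam_{N,\Lambda}(\emptyset,\emptyset)\simeq\cG_\Lambda .
\end{equation}
It is convenient to allow labels $a>N$. Words and webs containing them are zero. Omitting these words gives a full monoidal subcategory, which inherits the $\fE$-structure constructed below.

Write $D$ for the letter $N$. For $1\leq a\leq N$ put $\bar a=N-a$, and let $\ev_a\colon a\bx a^*\to\emptyset$ and $\coev_a\colon\emptyset\to a^*\bx a$ be a cap and its matching cup. Writing objects for their identities, define
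\begin{align*}
t_a&=(\bar a\bx\ev_a)(\spl_{\bar a,a}\bx a^*)\colon D\bx a^*\to\bar a,\\
r_a&=(\mrg_{a,\bar a}\bx a)(a\bx\spl_{\bar a,a})\colon a\bx D\to D\bx a .
\end{align*}

\begin{lemma}\label{lem:det}
The webs $t_a$, $r_a$ and the cap $D^*\bx D\to\emptyset$ are equivalences, with their reflections as inverses. In particular $D$ is an invertible object.
\end{lemma}

\begin{proof}
It suffices to work over $\Lambda_N$. Let $W\colon u\to v$ be one of these webs or its reflection. Then $d(u)=d(v)$, and restriction identifies the colorings of $W$ with those of $u$, and also with those of $v$. Let $b$ be the composite $\id_u\to\overline WW\to\id_u$ of a unit and a counit. It has degree zero, so $b=c\cdot\id$ with $c\in\Z$ by (F3).

Close up the identity foam of $\id_u$ to a union of spheres, and close up $b$ in the same way. The colorings of both closed foams correspond to those of $u$. Fix one of them and extend scalars to $\Z[T_1,\dots,T_N]$. Decorate the sphere of color $I$ by $\prod_x\prod_{j\notin I}(x-T_j)$, where $x$ runs over its variables. This decoration is nonzero on the fixed coloring and vanishes on all others. By (F1) we get $c=\pm\prod_{i<j}(T_i-T_j)^{n_{ij}}$ for some integers $n_{ij}$, and so $c=\pm1$.

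Thus $\overline WW\cong\id_u\oplus W'$ for some $W'$. By (F2), the modules $\End^\bullet(\overline WW)$ and $\End^\bullet(\id_u)$ are free of the same rank. Hence $\End^\bullet(W')=0$ and $W'=0$. The last claim follows because $t_N=\ev_N$.
\end{proof}

\subsection{From bimodules to foams}
An \emph{upward web} is a composite of tensor products of upward vertices and identities. The \emph{basic foams} between upward webs are the units and counits for the vertices, the associativity foams, the interchangers, and decorations with integer coefficients. Let $\cU$ be the monoidal $\Z$-linear $2$-category of compositions, upward webs and linear combinations of composites of basic foams, modulo those combinations that vanish in $\Foam_N$ for every $N$. By definition there is a monoidal functor $\cU\to\Foam_N$. We need two known results.
\begin{enumerate}
\item[(U1)] Send the vertices to the merge and split bimodules, suitably shifted. Send the basic foams to the structure maps of the Frobenius extensions $R_\bb\subset R_\ba$ (up to sign), to the canonical isomorphisms of tensor products, and to multiplication by the decorations; see \cite{Wed} and \cite[\S2]{BPRW}. By the main theorem of \cite{KRW}, this gives a well-defined and locally faithful $2$-functor $\cU\to\SSbim_\Q$.
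\item[(U2)] Consider a class of $1$-endomorphisms in $\cU$ that contains the identities. If it is closed under isomorphisms, shifts, sums, summands and the rotation $VW\mapsto WV$, then it contains all $1$-endomorphisms. This is the annular evaluation algorithm \cite[Lemma 5.2]{QR2}, see also \cite[\S2]{KRW}. The algorithm uses only the associativity, digon and square isomorphisms, which are defined over $\Z$ \cite{QR1,RW}.
\end{enumerate}
The use of (U2) to control $2$-morphisms follows \cite{KRW}, where the ground ring is $\Q$.

\begin{lemma}\label{lem:full}
Let $G$ be a graded linear $2$-functor from $\cU$ to a $\Lambda$-linear $2$-category. If the map $\Lambda\otimes\Hom^\bullet(V,W)\to\Hom^\bullet(GV,GW)$ is surjective whenever $V=W$ is an identity, then it is always surjective.
\end{lemma}

\begin{proof}
Call $(V,W)$ good if the map is surjective. The functor $G$ preserves adjunctions, and $\overline V$ is a two-sided adjoint of $V$ up to shift. Therefore the three pairs $(V,W)$, $(\id,\overline VW)$ and $(\id,W\overline V)$ are good simultaneously. So (U2) applies to the class of all $W$ for which $(\id,W)$ is good.
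\end{proof}

\begin{proposition}\label{prop:Phi}
There is a locally full monoidal functor of $\Lambda$-linear $2$-categories
\[
\Phi\colon\Lambda\otimes\SSbim_\Z\to\Foam_{N,\Lambda}
\]
that sends a composition to the same upward word, and merges and splits to the corresponding webs up to shift.
\end{proposition}

\begin{proof}
The maps in (U1) are integral, and morphism groups in $\SSbim_\Z$ embed into those of $\SSbim_\Q$. We obtain a locally faithful functor $\cU\to\SSbim_\Z$. It is monoidal for the canonical isomorphisms of tensor products, because a basic foam acts only on the tensor factors of the strands that it involves.

By Lemma~\ref{lem:full} this functor is locally full, since $\End^\bullet(\id_\ba)=R_\ba$ is generated by decorations. It is bijective on objects and reaches all generating bimodules, so it is a monoidal equivalence. Compose its inverse with $\cU\to\Foam_{N,\Lambda}$ and extend scalars. The source stays locally a $1$-category because its morphism groups are free abelian. The resulting functor $\Phi$ is locally full by Lemma~\ref{lem:full} and (F3).
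\end{proof}

\section{Extending operadic structures along functors}\label{sec:extension}

From now on $\cO$ denotes $\EE_2$ or $\fE$. All spaces $\cO(n)$ are connected, so every $n$-ary operation of an $\cO$-algebra is equivalent to the multiplication $\mu_n$ of the underlying $\EE_1$-algebra.

\subsection{Spaces of extensions}
Let $\cW$ be a symmetric monoidal $\infty$-category.

\begin{notation}
For morphisms $p\colon A\to A'$ and $f\colon A\to B$ in an $\infty$-category, let $\Ex(p;f)$ be the fiber of $\Hom(A',B)\to\Hom(A,B)$ over $f$. Thus $p$ is an epimorphism if and only if all $\Ex(p;f)$ are $(-1)$-truncated, that is, empty or contractible.

For an $\cO$-algebra $A$ in $\cW$ and an $\EE_1$-map $\varphi\colon A\to B$, let $\Str_\cO(\varphi)$ be the fiber of $\Alg_\cO(\cW)_{A/}\to\Alg_{\EE_1}(\cW)_{A/}$ over $\varphi$. This is the space of extensions of the $\EE_1$-structures on $B$ and $\varphi$ to $\cO$-structures.
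\end{notation}

\begin{lemma}\label{lem:transport}
Let $\cP$ be $\EE_1$, $\EE_2$ or $\fE$, let $A$ be a $\cP$-algebra in $\cW$, and let $\varphi\colon A\to B$ be a morphism in $\cW$. Suppose that $\Ex(\varphi^{\otimes n};\varphi\mu_n)$ is contractible for all $n\geq0$. Then the fiber of $\Alg_\cP(\cW)_{A/}\to\cW_{A/}$ over $\varphi$ is contractible.
\end{lemma}

\begin{proof}
Let $\widetilde\cP\to\cP$ be the pullback along $A\colon\cP\to\cW$ of the source functor $\Fun([1],\cW)\to\cW$. The fiber in question is the space of sections of $\widetilde\cP\to\cP$ whose value at the base color is identified with $\varphi$. All colors of $\cP$ are equivalent, so these sections land in the full suboperad $\widetilde\cP_\varphi$ on the color $\varphi$. We have
\[
\Hom(\varphi^{\otimes n},\varphi)\simeq\Hom(A^{\otimes n},A)\times_{\Hom(A^{\otimes n},B)}\Hom(B^{\otimes n},B).
\]
So the fiber of $\widetilde\cP_\varphi(n)\to\cP(n)$ over an operation $o$ is $\Ex(\varphi^{\otimes n};\varphi o_A)$. It is contractible, because $o_A$ is equivalent to $\mu_n$ with permuted inputs. Hence $\widetilde\cP_\varphi\to\cP$ is an equivalence, and the claim follows.
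\end{proof}

\begin{corollary}\label{cor:transport}
Let $A$ be an $\cO$-algebra and $\varphi\colon A\to B$ an $\EE_1$-map. If $\Ex(\varphi^{\otimes n};\varphi\mu_n)$ is $(-1)$-truncated for all $n$, then $\Str_\cO(\varphi)$ is contractible.
\end{corollary}

\begin{proof}
These spaces contain the multiplications of $B$, so they are contractible. By Lemma~\ref{lem:transport} for $\cO$ and for $\EE_1$, the space $\Str_\cO(\varphi)$ is a fiber of a map between contractible spaces.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\cP$ be any small $\infty$-operad, and let $p\colon A\to A'$ and $f\colon A\to B$ be maps of $\cP$-algebras in $\cW$. The space $\Ex(p;f)$, formed in $\Alg_\cP(\cW)$, is a limit of products of spaces $\Ex(p_{c_1}\otimes\dots\otimes p_{c_n};f_c\,o_A)$ formed in $\cW$. Here $o\colon(c_1,\dots,c_n)\to c$ ranges over operations of $\cP$.
\end{lemma}

\begin{proof}
Algebra maps are natural transformations of functors $\cP^\otimes\to\cW^\otimes$ over $\mathrm{Fin}_*$. The space of these is a limit, over the twisted arrow category of $\cP^\otimes$, of mapping spaces in $\cW^\otimes$ over fixed morphisms of $\mathrm{Fin}_*$ \cite[Prop.~5.1]{GHN}. By the Segal condition, the terms are products of spaces $\Hom(A_{c_1}\otimes\dots\otimes A_{c_n},B_c)$. This description is natural in $A$, and fibers commute with limits.
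\end{proof}

\subsection{Adjoining retracts of objects}

\begin{proposition}\label{prop:morita}
Let $i\colon A\to B$ be a fully faithful morphism in $\cV_\Lambda$. Suppose that for every object $u$ of $B$ there are an object $v$ of $A$ and $1$-morphisms $s\colon u\to iv$ and $m\colon iv\to u$ such that $\id_u$ is a retract of $ms$. Then every tensor power of $i$ is an epimorphism.
\end{proposition}

\begin{proof}
We use enriched presheaves \cite{Hin,Hei}. The fully faithful Yoneda embedding $A\to\PSh(A)$ exhibits $\PSh(A)$ as the free presentable $\st_\Lambda$-module on $A$. The induced functor $i_!\colon\PSh(A)\to\PSh(B)$ is fully faithful, and its right adjoint is restriction. We show that restriction is conservative, so that $i_!$ is an equivalence.

Let $\alpha\colon M\to M'$ be a map of presheaves on $B$ that is an equivalence on $A$, and take $u,v,s,m$ as in the statement. The identity of $M(u)$ is a retract of the composite of $m^*\colon M(u)\to M(iv)$ and $s^*\colon M(iv)\to M(u)$. The same holds for $M'$, compatibly with $\alpha$. On mapping spaces, $\alpha_u$ is therefore a retract of $\alpha_{iv}$, so $\alpha_u$ is fully faithful. Any $y\in M'(u)$ is a retract of $s^*m^*y$, which lies in the image of $\alpha_u$. By idempotent completeness, $\alpha_u$ is an equivalence.

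For $E\in\cV_\Lambda$ it follows that $\Hom(B,\PSh(E))\simeq\Hom(A,\PSh(E))$. The spaces $\Hom(B,E)$ and $\Hom(A,E)$ are unions of components of the two sides. So $i$ is an epimorphism. The tensor product of $\cV_\Lambda$ preserves pushouts, and hence epimorphisms, in each variable.
\end{proof}

\subsection{Imposing relations on 2-morphisms}

\begin{proposition}\label{prop:quotient}
Let $q\colon\cC\to\cC'$ be a functor of $\Lambda$-linear $2$-categories that is bijective on objects, locally full and locally dominant. Put $p=\Kloc(q)$.
\begin{enumerate}
\item For every $\Lambda$-linear $2$-category $\cF$ and every $g\colon\cC^{\otimes n}\to\cF$, the space $\Ex(p^{\otimes n};\Kloc(g))$ is $(-1)$-truncated.
\item If $q$ is monoidal and $\Kloc(\cC)$ carries an $\cO$-structure extending its monoidal structure, then $\Str_\cO(p)$ is contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
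By adjunction, the space in (1) is the space of extensions of $\cC^{\otimes n}\to\cF\to\Kloc(\cF)$ along $q^{\otimes n}$. The source and target of $q^{\otimes n}$ have the same set $S$ of objects. Categorical algebras form a Cartesian fibration over their spaces of objects, and the fiber over $S$ consists of the algebras over an operad with colors $S\times S$ \cite{GH}. So the extensions can be computed among these algebras, after pulling back $\Kloc(\cF)$ to $S$.

By Lemma~\ref{lem:limit}, our space is now a limit of products of spaces
\[
\Ex\bigl(P_1\otimes\dots\otimes P_r\to Q_1\otimes\dots\otimes Q_r;\ f\bigr)
\]
formed in $\add_\Lambda$. Here each $P_j\to Q_j$ is a component of $q$, and $f$ is a functor to $\Kb(Z)$ with values in $Z$, for some hom-category $Z$ of $\cF$.

Resolve the tensor products over $\cG_\Lambda$, and the $\cG_\Lambda$-module maps, by bar constructions. This writes each of these spaces as a limit of spaces of multi-additive extensions along the functors
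\[
P=\cG_\Lambda^{\times l}\times\prod_jP_j\longrightarrow Q=\cG_\Lambda^{\times l}\times\prod_jQ_j ,
\]
again of functors $P\to Z\subset\Kb(Z)$. Each $P\to Q$ is a full and dominant functor of ordinary categories. By dominance, every extension takes values in $Z$, which is a full subcategory of $\Kb(Z)$ closed under retracts. Since $Z$ is an ordinary category, fullness and dominance imply that $\Fun(Q,Z)\to\Fun(P,Z)$ is fully faithful. So all these extension spaces are $(-1)$-truncated, and so is any limit of them. This proves (1).

For (2), the composite $p\mu_n$ is obtained by applying $\Kloc$ to $\cC^{\otimes n}\to\cC\to\cC'$. Now use (1) and Corollary~\ref{cor:transport}.
\end{proof}

\subsection{Inverting an object}

\begin{proposition}\label{prop:invert}
Let $A$ be an $\cO$-algebra in $\cV_\Lambda$ and $\psi\colon A\to B$ a locally fully faithful $\EE_1$-map. Let $D$ be an object of $A$, and write $D$ also for its image. Assume the following.
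\begin{enumerate}
\item[(a)] $D$ is invertible in $B$.
\item[(b)] Every object of $B$ is equivalent to $D^{-n}\bx\psi u$ for some $n\geq0$ and $u\in A$.
\item[(c)] For every $1$-morphism $f\colon\psi u\to\psi v$ there is an $n\geq0$ such that $D^n\bx f$ lies in the essential image of $A(D^n\bx u,D^n\bx v)$.
\end{enumerate}
Then $\Str_\cO(\psi)$ is contractible.
\end{proposition}

\begin{proof}
\emph{Step 1: $B$ is a telescope.} For a left $A$-module $M$, let $\Tel(M)$ be the colimit of $M\to M\to\cdots$, where each map is the action of $D$. Left multiplication by $D$ is a map of right modules, so $\psi$ induces a map of right $A$-modules
\[
\Tel(A)\to\Tel(B)\simeq B .
\]
The last equivalence holds by (a). Filtered colimits in $\cV_\Lambda$ are computed on objects and on hom-categories, followed by univalent completion. So this map is surjective on objects by (b), and on hom-categories it is
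\[
\operatorname*{colim}_nA(D^n\bx u,D^n\bx v)\to\operatorname*{colim}_nB(D^n\bx\psi u,D^n\bx\psi v).
\]
This functor is fully faithful by assumption and essentially surjective by (c). Hence $B\simeq\Tel(A)$ as right $A$-modules under $A$.

\emph{Step 2: a universal property.} Let $E$ be an $\EE_1$-algebra in $\cV_\Lambda$, and let $\mathcal N$ be the $\infty$-category of right $E$-modules. For a left $A$-module $M$ in $\mathcal N$, Step 1 identifies the unit $M\to B\otimes_AM$ with $M\to\Tel(M)$. So the unit is an equivalence whenever $D$ acts invertibly on $M$. This applies to the restriction of any $B$-module. Restriction is conservative, so the triangle identity shows that the counit is an equivalence. Thus $\mathrm{LMod}_B(\mathcal N)\to\mathrm{LMod}_A(\mathcal N)$ is fully faithful, and its image consists of the modules on which $D$ acts invertibly.

Algebra maps to $E$ are the same as left actions on the object $E\in\mathcal N$ \cite[\S4.7.1]{HA}. Therefore $\Hom_{\EE_1}(B,E)\to\Hom_{\EE_1}(A,E)$ is the inclusion of the components on which $D$ acts invertibly. By cofinality of the diagonal, $B^{\otimes n}$ is the telescope of $A^{\otimes n}$ for the object $(D,\dots,D)$. So the same statement holds for $\psi^{\otimes n}$ and this object.

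\emph{Step 3: the case of $\EE_2$.} By Dunn additivity \cite[Thm.~5.1.2.2]{HA}, $A$ is an $\EE_1$-algebra in $\cW=\Alg_{\EE_1}(\cV_\Lambda)$. The morphism $\psi\mu_n$ of $\cW$ sends $(D,\dots,D)$ to the invertible object $D^n$. By Step 2, the space $\Ex(\psi^{\otimes n};\psi\mu_n)$ formed in $\cW$ is contractible. Lemma~\ref{lem:transport} with $\cP=\EE_1$ now says that $\Str_{\EE_2}(\psi)$ is contractible. By Step 2 and Lemma~\ref{lem:limit}, the resulting map is an epimorphism of $\EE_2$-algebras.

\emph{Step 4: the case of $\fE$.} The operad $\fE$ is the colimit of the family of copies of $\EE_2$ over $B\mathrm{SO}(2)$ given by rotation, see \cite[\S5.4.2]{HA} and \cite[\S2]{HKK}. Hence the space of $\fE$-algebras under $A$ is the space of sections of a fibration over $B\mathrm{SO}(2)$, whose fiber is the space of $\EE_2$-algebras under $A$. The component of $\psi$ in this fiber is contractible, because $\psi$ is an epimorphism. Since $B\mathrm{SO}(2)$ is simply connected, the component of $\psi$ in the total space maps to the base by an equivalence. So the space of sections through $\psi$ is contractible.
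\end{proof}

\begin{theorem}\label{thm:descent}
Let $\Phi\colon\cC\to\cF$ be a locally full monoidal functor of $\Lambda$-linear $2$-categories, and let $\Kloc(\cC)$ carry an $\cO$-structure extending its monoidal structure. Let $\cC'$ have the objects of $\cC$, with $\cC'(u,v)\subset\cF(\Phi u,\Phi v)$ the full subcategory of retracts of objects in the image of $\Phi$. Suppose that $\psi\colon\Kloc(\cC')\to\Kloc(\cF)$ satisfies \textup{(a)--(c)} for some object $D$. Then $\Str_\cO(\Kloc(\Phi))$ is contractible.
\end{theorem}

\begin{proof}
Write $\Kloc(\Phi)=\psi p$ with $p\colon A=\Kloc(\cC)\to A'=\Kloc(\cC')$. Proposition~\ref{prop:quotient}(2) makes $p$ a map of $\cO$-algebras, and then $\Str_\cO(\psi)$ is contractible by Proposition~\ref{prop:invert}. It remains to compare this space with $\Str_\cO(\psi p)$. They are fibers of the vertical maps in the square
\[
\begin{array}{ccc}
(\Alg_\cO(\cV_\Lambda)_{A'/})^\simeq&\longrightarrow&(\Alg_\cO(\cV_\Lambda)_{A/})^\simeq\\
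\downarrow&&\downarrow\\
(\Alg_{\EE_1}(\cV_\Lambda)_{A'/})^\simeq&\longrightarrow&(\Alg_{\EE_1}(\cV_\Lambda)_{A/})^\simeq .
\end{array}
\]
The spaces $\Ex(p^{\otimes n};\psi p\mu_n)$ contain $\psi\mu_n$, so they are contractible by Proposition~\ref{prop:quotient}(1). By Lemma~\ref{lem:limit}, the lower map has contractible fiber over $\psi p$, and the upper map has contractible fiber over every lift of $\psi p$. Hence $\Str_\cO(\psi)\to\Str_\cO(\psi p)$ is an equivalence.
\end{proof}

\section{From Rouquier complexes to balancings}\label{sec:balancing}

Fix a commutative ring $k$ and put $A=\Kloc(\Sbim_k)$. The fiber functor makes $A$ an $\EE_1$-algebra in the symmetric monoidal $\infty$-category $\cW=(\cV_k)_{/\cD}$. An $\cO$-structure on $A$ in $\cW$ is the same as a pair of $\cO$-structures on $A$ and on $\Hloc$.

\subsection{Reduction to the homotopy category}
We use the factorization systems on $\infty$-operads from \cite[\S7.5]{LMRSW}. Let $\EE_1\to\cP\to\cW$ be the factorization into a $0$-surjective and a $0$-faithful map. Thus $\cP(n)\subset\Hom_\cW(A^{\otimes n},A)$ is the union of the components of the permuted multiplications. Let $\BSbim\subset\Sbim_k$ consist of the shifted products of the $B_i$.

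\begin{proposition}[{\cite[Cor.~8.4.4 and its proof]{LMRSW}}]\label{prop:LMRSW}
Applying $h_1$ and restricting to $\BSbim$ identifies $\cP(n)$ with a union of components of the groupoid of functors $(h_1\BSbim)^{\times n}\to h_1A$ over $h_1\cD$.
\end{proposition}

The hypotheses of this result are that $\Sbim_k\to\cD$ is locally fully faithful, and that $\BSbim$ generates $\Sbim_k$ under sums and summands. It holds over any commutative ring, see the footnote at the start of \cite[\S8]{LMRSW}.

Let $\Cat_{(1,1)}$ be the $(2,1)$-category of ordinary categories. The extensions of a monoidal category to an $\EE_2$-algebra in $\Cat_{(1,1)}$ form the set of its braidings $\beta$. The extensions to an $\fE$-algebra form the set of pairs $(\beta,\theta)$, where the \emph{twist} $\theta$ is a natural automorphism of the identity satisfying
\begin{equation}\label{eq:twist}
\theta_{u\bx v}=\beta_{v,u}\beta_{u,v}(\theta_u\bx\theta_v);
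\end{equation}
see \cite{SaW}.

\begin{proposition}\label{prop:lift}
The space of $\cO$-structures on $A$ in $\cW$ extending the $\EE_1$-structure is a set. It consists of those $\cO$-structures on the monoidal category $h_1A$ whose braiding comes from a path in $\cP(2)$ between the two multiplications and, for $\cO=\fE$, whose twist comes from a loop in $\cP(1)$.
\end{proposition}

\begin{proof}
The map $\EE_1\to\cO$ is $0$-surjective, so the space in question is that of operad maps $\cO\to\cP$ under $\EE_1$. Consider $h_1\colon\cP\to\Cat_{(1,1)}$. By Proposition~\ref{prop:LMRSW}, each $\cP(n)$ is a groupoid whose morphisms are determined by their components in $h_1A$. So $h_1$ is $0$-truncated on spaces of operations, that is, $1$-faithful. By \cite[Cor.~7.5.5]{LMRSW}, the lifts to $\cP$ of a given map $\cO\to\Cat_{(1,1)}$ under $\EE_1$ form a $(-1)$-truncated space. The stated condition is clearly necessary for a lift to exist.

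Assume that it holds. Let $\cP'$ be the $0$-surjective, $0$-faithful factorization of
\[
\EE_1\to\cP\times_{\Cat_{(1,1)}}\cO .
\]
Each $\cP'(n)\to\cO(n)$ is a covering, with a section over $\EE_1(n)=S_n$ that meets every component. Call a path in $\cO(n)$ between two points of $S_n$ \emph{liftable} if it lifts to a path between the corresponding points of $\cP'(n)$. Liftable paths are closed under concatenation, reversal, permutation of the inputs, and operadic composition.

By assumption, the half turn in $\cO(2)$ is liftable, and so is the rotation in $\cO(1)$ in the framed case. Under the operations just listed these generate all braids, respectively all ribbon braids. So all paths between points of $S_n$ are liftable. The covering $\cP'(n)\to\cO(n)$ is thus connected and surjective on fundamental groups, hence an equivalence. Therefore $\cP'\to\cO$ is an equivalence of operads, and its inverse provides the lift.
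\end{proof}

\subsection{Proof of the balancing theorem}

\begin{theorem}\label{thm:balancing}
Let $\cC$ be $\Sbim_k$ or $\SSbim_k$. Consider the space of $\cO$-structures on $\Kloc(\cC)$ in $(\cV_k)_{/\cD}$ that extend its $\EE_1$-structure. The union of the components on which $\beta_{1,1}\simeq X_1$ is contractible.
\end{theorem}

\begin{proof}
First let $\cC=\Sbim_k$, and write $n$ for the object $1^n$. We apply Proposition~\ref{prop:lift}.

For uniqueness, the hexagon identities determine a braiding on $h_1A$ from $\beta_{1,1}$, and \eqref{eq:twist} determines a twist from $\theta_1$. The twist of $\cD$ is trivial, so $\theta_1$ is quasi-isomorphic to $k[x_1]$. It is a bounded complex of graded projective $k[x_1]$-modules with equal left and right actions. Hence $\theta_1\simeq\id$.

For existence, let $\beta_{m,n}$ be the product of the $X_i$ along the positive $(m,n)$-shuffle braid, as in \cite[\S2]{LMRSW}. It is invertible by Lemma~\ref{lem:rouquier}. Both hexagon identities hold in $h_1A$, because all reduced words of this shuffle differ only by commuting distant letters. By the hexagon identities, naturality on $h_1\BSbim$ reduces to
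\[
X_1X_2B_1\simeq B_2X_1X_2\quad\text{and}\quad X_2X_1B_2\simeq B_1X_2X_1,
\]
which hold by Lemma~\ref{lem:rouquier}. The image of $\beta_{m,n}$ in $h_1\cD$ is the permutation bimodule that gives the symmetry. By Proposition~\ref{prop:LMRSW}, $\beta$ comes from a path in $\cP(2)$. In particular it is natural on all of $h_1A$, and so it is a braiding.

Let $\theta_n$ be the image of the full twist braid on $n$ strands under this braiding. Equation \eqref{eq:twist} holds because it holds in the braid groups. By that equation and the naturality of $\beta$, the morphisms commuting with $\theta$ are closed under $\bx$. They are also closed under composition and shifts, and they include $B_1\in\End(2)$, since $X_1^2B_1\simeq B_1\simeq B_1X_1^2$. So $\theta$ is natural on $h_1\BSbim$. The full twist is a pure braid, so $\theta$ maps to the identity in $h_1\cD$. By Proposition~\ref{prop:LMRSW}, it comes from a loop in $\cP(1)$, and thus it is a twist on $h_1A$. This proves the theorem for $\Sbim_k$.

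Now let $i\colon A\to B=\Kloc(\SSbim_k)$ be the inclusion. By Lemma~\ref{lem:split} and \eqref{eq:retract}, Proposition~\ref{prop:morita} applies. So each $i^{\otimes n}$ is an epimorphism in $\cV_k$, and hence in $\cW$. The space of $\cO$-structures on the $\EE_1$-map $i$, including its source and target, maps to the corresponding spaces for $A$ and for $B$. The first map is an equivalence by Corollary~\ref{cor:transport}.

The second map is an equivalence by the same argument with source and target exchanged. Indeed, the fibers in the proof of Lemma~\ref{lem:transport} are then the spaces of lifts of $\mu_ni^{\otimes n}$ along $i$. These are contractible because $i$ is monoidal and fully faithful. The two equivalences preserve $\beta_{1,1}$, so the theorem for $\SSbim_k$ follows.
\end{proof}

\begin{remark}
Naturality gives $s_{(b,a)}\beta_{(a),(b)}\simeq\beta_{1^a,1^b}s_{(a,b)}$. Over a field this relation determines $\beta_{(a),(b)}$: compose with $m_{(b,a)}$ and use the Krull--Schmidt property. Over $\Q$, the suitably normalized Rickard complexes satisfy the same fork-slide relation \cite[\S2]{HRW}, so they give the braiding of colored strands.
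\end{remark}

\section{The main theorem}\label{sec:main}

Fix $N$ and $\Lambda$, and put $\cF=\Foam_{N,\Lambda}$. Let $\cF^\uparrow\subset\cF$ consist of the upward words, the summands of sums of shifts of upward webs, and all foams between them. This is the $2$-category $\cC'$ of Theorem~\ref{thm:descent} for the functor $\Phi$ of Proposition~\ref{prop:Phi}.

By Theorem~\ref{thm:balancing} and extension of scalars, $\Kloc(\Lambda\otimes\SSbim_\Z)$ is an $\fE$-algebra in $\cV_\Lambda$. By Proposition~\ref{prop:quotient}, so is $\Kloc(\cF^\uparrow)$. We use its braiding to verify condition (c) of Proposition~\ref{prop:invert}.

\subsection{Turning webs upward}

\begin{proposition}\label{prop:upward}
Let $f$ be a web between upward words. For large $n$, the web $D^n\bx f$ is equivalent to a $1$-morphism of $\Kloc(\cF^\uparrow)$.
\end{proposition}

\begin{proof}
We may assume that all labels are at most $N$. Regard $\cM=h_1\Kloc(\cF)$ as a strict monoidal category whose objects are words. It contains $\cM^\uparrow=h_1\Kloc(\cF^\uparrow)$ as a monoidal subcategory, and the latter has a braiding $\beta$. By \eqref{eq:scalars}, the endomorphisms of the empty word come from $\Kb(\cG_\Lambda)$. We call them \emph{scalars}. They lie in $\cM^\uparrow$, and by linearity they commute with all compositions and tensor products. Since $D$ is invertible, $\beta_{D,D}$ is an invertible scalar.

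For a word $u$, let $\nu(u)$ be the number of downward letters, and let $u^+$ be obtained by replacing each $a^*$ by $\bar a$. Define isomorphisms $e_u\colon D^{\nu(u)}\bx u\to u^+$ by $e_\emptyset=\id$, $e_a=\id$, $e_{a^*}=t_a$ and
\begin{equation}\label{eq:e}
e_{uv}=(u^+\bx e_v)\,(\beta_{D^{\nu(v)},u^+}\bx v)\,(D^{\nu(v)}\bx e_u\bx v).
\end{equation}
The hexagon identities and the interchange law give $e_{(uv)w}=e_{u(vw)}$, so this is well defined. For $n\geq\nu(u)$ put $e^n_u=D^{n-\nu(u)}\bx e_u$. For $f\colon u\to v$ in $\cM$ and large $n$ put
\[
f^+_n=e^n_v\,(D^n\bx f)\,(e^n_u)^{-1}.
\]
Then $f^+_{n+1}=D\bx f^+_n$. Call $f$ \emph{positive} if $f^+_n\in\cM^\uparrow$ for large $n$. For upward words $e_u$ is the identity, so it suffices to show that every web is positive.

Positive morphisms are closed under composition, and we claim that they are closed under $\bx$. Suppose that $U=f^+_n\colon D^i\bx u^+\to D^j\bx v^+$ lies in $\cM^\uparrow$. Let $w$ be a word and $\nu=\nu(w)$. Since $\beta$ is natural and $\beta_{D,D}$ is a scalar, we have
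\[
(D^j\bx\beta_{D^\nu,v^+})(D^\nu\bx U)=\lambda\cdot(U\bx D^\nu)(D^i\bx\beta_{D^\nu,u^+})
\]
for some scalar $\lambda$. With \eqref{eq:e} this gives
\[
(f\bx w)^+_{n+\nu}=\lambda\cdot U\bx w^+ .
\]
On the other side, \eqref{eq:e} and a hexagon identity give
\[
e^{n+\nu}_{wu}=(\beta_{D^i,w^+}^{-1}\bx u^+)(w^+\bx e^n_u)(\beta_{D^n,w^+}\bx u)(D^n\bx e_w\bx u).
\]
The last two factors commute with $f$ by the interchange law. Therefore
\[
(w\bx f)^+_{n+\nu}=(\beta_{D^j,w^+}^{-1}\bx v^+)(w^+\bx U)(\beta_{D^i,w^+}\bx u^+).
\]
Both results lie in $\cM^\uparrow$, which proves the claim.

It remains to treat the generating webs. The upward vertices are positive. The zigzag identity gives $(\coev_a)^+_1=\spl_{\bar a,a}$, so $\coev_a$ is positive.

By Lemma~\ref{lem:det}, $r_a\beta_{D,a}$ is an automorphism of $D\bx a$ in $\cM^\uparrow$. Since $D$ is invertible in $\cM$, it has the form $D\bx\zeta$, where $\zeta\colon a\to a$ and $\zeta^{-1}$ are both positive. Put $\varepsilon=\ev_a(\zeta\bx a^*)$. By the definitions of $r_a$ and $t_a$,
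\[
D\bx\varepsilon=(D\bx\ev_a)(r_a\bx a^*)(\beta_{D,a}\bx a^*)=\mrg_{a,\bar a}\,(a\bx t_a)(\beta_{D,a}\bx a^*)=\mrg_{a,\bar a}\,e_{aa^*}.
\]
So $\varepsilon^+_1=\mrg_{a,\bar a}$, and $\ev_a=\varepsilon(\zeta^{-1}\bx a^*)$ is positive.

The remaining cap and cup are, up to shift, the adjoints of $\coev_a$ and $\ev_a$. The operation $f\mapsto f^+_n$ preserves adjoints. For large $n$, we have just written $(\coev_a)^+_n$ and $(\ev_a)^+_n$ as composites of upward webs and isomorphisms of $\cM^\uparrow$. Their adjoints thus lie in $\cM^\uparrow$ as well.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
For $\cO=\EE_2$ and for $\cO=\fE$, the space $\Str_\cO(\Kloc(\Phi))$ is contractible. In the resulting $\fE$-algebra $\Kloc(\Foam_{N,\Lambda})$ in $\cV_\Lambda$, all objects have duals and all $1$-morphisms have adjoints on both sides. Up to grading shifts, the braiding $\beta_{1,1}$ is the complex
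\[
\spl_{1,1}\,\mrg_{1,1}\xrightarrow{\ \mathrm{unzip}\ }\id_{1\bx1}.
\]
\end{theorem}

\begin{proof}
The functor $\Phi$ is locally full by Proposition~\ref{prop:Phi}. We check the other hypotheses of Theorem~\ref{thm:descent} for the letter $D=N$. Condition (a) is Lemma~\ref{lem:det}. For (b), a word $u$ with labels at most $N$ is equivalent to $D^{-\nu(u)}\bx u^+$ by \eqref{eq:e}. Any other word is a zero object, and so it is equivalent to the upward letter $N+1$. The $1$-morphisms satisfying (c) are closed under shifts, cones and retracts. They include all webs by Proposition~\ref{prop:upward}, and hence all complexes. This proves the first claim.

Objects have duals by (F4). Webs have adjoints by (F4), and an adjoint of a bounded complex is given by the complex of termwise adjoints. Finally, $\Kloc(\Phi)$ is braided, so $\beta_{1,1}\simeq\Phi(X_1)$. The multiplication map $B_1\to R$ is a counit, and by (U1) it corresponds to the unzip foam.
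\end{proof}

\subsection{Coherent tangle invariants}
Let $\mathrm{Bord}^{\mathrm{fr}}_1(\mathbb R^2)$ be the $(\infty,1)$-category of framed tangles in $\mathbb R^2\times[0,1]$ defined by Ayala and Francis. They prove that it is the free rigid $\EE_2$-monoidal $(\infty,1)$-category on one object \cite{AF}.

\begin{corollary}\label{cor:tangles}
There is an $\EE_2$-monoidal functor from $\mathrm{Bord}^{\mathrm{fr}}_1(\mathbb R^2)$ to the underlying $(\infty,1)$-category of $\Kloc(\Foam_{N,\Lambda})$ that sends the generating point to the letter $1$. It sends a tangle presented by crossings, cups and caps to the Khovanov--Rozansky complex of that diagram, up to normalizing shifts. In particular, these complexes form a local system on the space of framed links, with values in $\Kb(\cG_\Lambda)$.
\end{corollary}

\begin{proof}
The forgetful functor from $\cV_\Lambda$ to $(\infty,1)$-categories is lax symmetric monoidal. By Theorem~\ref{thm:main}, the target is therefore a rigid $\EE_2$-monoidal $(\infty,1)$-category, and \cite{AF} provides the functor. By uniqueness of duals, we may take it to send the duality data of the point to $\ev_1$ and $\coev_1$. The upward crossings go to $\Phi(X_1)^{\pm1}$. All other crossings are mates of these, so they go to the rotated complexes. Composing these pieces gives the cube of resolutions of the diagram. The last claim follows by passing to endomorphisms of the unit and using \eqref{eq:scalars}.
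\end{proof}

\begin{thebibliography}{LMRSW}
\small
\bibitem[AF]{AF} D.~Ayala and J.~Francis, \emph{The tangle hypothesis: dimension 1}, arXiv:2410.23965.
\bibitem[BPRW]{BPRW} A.~Beliakova, K.~K.~Putyra, L.-H.~Robert and E.~Wagner, \emph{A proof of Dunfield--Gukov--Rasmussen conjecture}, arXiv:2210.00878.
\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).
\bibitem[Dem]{Dem} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973).
\bibitem[EH]{EH} B.~Elias and M.~Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, preprint, 2024.
\bibitem[ETW]{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. 117 (2018).
\bibitem[GH]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).
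\bibitem[GHN]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).
\bibitem[GMW]{GMW} L.~J.~Goertz, L.~Marino and P.~Wedrich, \emph{Monoidal 2-categories from foam evaluation}, arXiv:2602.11120.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Hei]{Hei} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).
\bibitem[Hin]{Hin} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).
\bibitem[HKK]{HKK} G.~Horel, M.~Krannich and A.~Kupers, \emph{Two remarks on spaces of maps between operads of little cubes}, arXiv:2211.00908.
\bibitem[HRW]{HRW} M.~Hogancamp, D.~E.~V.~Rose and P.~Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.
\bibitem[KR]{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).
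\bibitem[KRW]{KRW} M.~Khovanov, L.-H.~Robert and E.~Wagner, \emph{A foamy approach to Soergel bimodules}, arXiv:2603.22957.
\bibitem[Liu]{Liu} Y.~L.~Liu, \emph{Braiding on complex oriented Soergel bimodules}, arXiv:2407.04891.
\bibitem[LMRSW]{LMRSW} Y.~L.~Liu, A.~Mazel-Gee, D.~Reutter, C.~Stroppel and P.~Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.
\bibitem[MWW]{MWW} S.~Morrison, K.~Walker and P.~Wedrich, \emph{Invariants of 4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. 26 (2022).
\bibitem[QR1]{QR1} H.~Queffelec and D.~E.~V.~Rose, \emph{The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality}, Adv. Math. 302 (2016).
\bibitem[QR2]{QR2} H.~Queffelec and D.~E.~V.~Rose, \emph{Sutured annular Khovanov--Rozansky homology}, Trans. Amer. Math. Soc. 370 (2018).
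\bibitem[Rec]{Rec} I.~Recio, \emph{Higher idempotent completion for Soergel bimodules}, arXiv:2508.00767.
\bibitem[Rob]{Rob} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).
\bibitem[Rou]{Rou} R.~Rouquier, \emph{Categorification of the braid groups}, arXiv:math/0409593.
\bibitem[RW]{RW} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams}, Quantum Topol. 11 (2020); arXiv:1702.04140.
\bibitem[SaW]{SaW} P.~Salvatore and N.~Wahl, \emph{Framed discs operads and Batalin--Vilkovisky algebras}, Q. J. Math. 54 (2003).
\bibitem[SW]{SW} C.~Stroppel and P.~Wedrich, \emph{Braiding on type A Soergel bimodules: semistrictness and naturality}, arXiv:2412.20587.
\bibitem[Wed]{Wed} P.~Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. 353 (2019).
\end{thebibliography}

\end{document}
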